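\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{THM}{Main Theorem}
\newtheorem*{THMtwo}{Main Theorem (version 2)}
\newtheorem*{THMquoted}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\up}{{\uparrow}}
\newcommand{\Msa}{M_{\mathrm{sa}}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\st}{st}

\title{The homological dimension of the subanalytic site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

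\begin{abstract}
In 2001, Kashiwara and Schapira attached to each real analytic manifold a Grothendieck site, the subanalytic site, on which objects such as tempered distributions form sheaves. Prelli raised the question of whether the sheaves of vector spaces on this site have finite homological dimension. Using the vanishing of higher derived limits over small index sets, he showed that they do if $2^{\aleph_0}<\aleph_\omega$.

We answer the question in $\mathsf{ZFC}$: on a manifold of dimension $n$, the homological dimension is at most $2n+1$. Its exact value nevertheless depends on the size of the continuum. It is $2$ for curves and $4$ for surfaces, and it is $n+1+\mu$ whenever $2^{\aleph_0}=\aleph_\mu$ with $\mu<n$. In particular, for $n\geq 3$ it equals $n+2$ if and only if the continuum hypothesis holds. For the semialgebraic site of $\R^n$, and for every o-minimal expansion of the real field in a countable language, we show that the dimension is always exactly $n+1+\min\{\mu,n-1\}$.
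\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Many finiteness theorems in homological algebra are proved by counting. An object built from $\aleph_m$ simple pieces has dimension at most $m+1$ more than that of the pieces, because the derived limits $\lim^i$ over a directed set of size $\aleph_m$ vanish for $i>m+1$ \cite{goblot, jensen}. When the pieces are indexed by real numbers, such an argument needs a hypothesis on the continuum, and the hypothesis is often essential. For example, Osofsky showed that a countably infinite product of fields has finite global dimension if and only if $2^{\aleph_0}<\aleph_\omega$ \cite{osofsky}. This paper concerns a basic category of algebraic analysis whose dimension was known to be finite under the same hypothesis. We show that in this case the dimension grows with the continuum for a few steps and then stops, for geometric reasons.

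The category is that of sheaves on the following site.

\begin{definition}[\cite{KS01}]
Let $M$ be a real analytic manifold. The objects of the \emph{subanalytic site} $\Msa$ are the relatively compact subanalytic open subsets of $M$. Its coverings are those coverings which have a finite subcovering.
\end{definition}

Growth conditions at the boundary of an open set are local for this topology. Hence tempered distributions form a sheaf on $\Msa$, and the site is a standard tool in the study of function spaces and of holonomic $\mc{D}$-modules \cite{KS01, GS, DK}. Fix a field $\kk$, and write $\hd(\Msa)$ for the homological dimension of the category of sheaves of $\kk$-vector spaces on $\Msa$. This is the least $d\leq\infty$ such that every sheaf has an injective resolution of length $d$.

For the usual topology of an $n$-manifold the corresponding dimension is finite \cite{KS90}, which is why classical sheaf theory can be carried out in bounded derived categories. In his construction of the six operations on $\Msa$, Prelli showed that direct images, and the functors $\mc{H}om(F,-)$ for $\R$-constructible $F$, have finite cohomological dimension. He left open whether $\hd(\Msa)$ is finite; see \cite[Remark 2.3.5]{prelli08} and the introduction to \cite{prelli09}. The difficulty is that one must control $\lim^i$ over arbitrary directed families of subanalytic sets, and these need not have countable cofinal subfamilies. The best previous result known to us is the following.

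\begin{THMquoted}[{\cite[Section 5]{prelli09}}]
If $2^{\aleph_0}<\aleph_\omega$, then $\hd(\Msa)$ is finite.
\end{THMquoted}

We remove the hypothesis and compute the dimension to within one.

\begin{THM}
Let $M$ be a real analytic manifold of dimension $n\geq 1$, and let $\mu$ be the ordinal with $2^{\aleph_0}=\aleph_\mu$. Then
\[
n+1+\min\{\mu,n-1\}\ \leq\ \hd(\Msa)\ \leq\ n+1+\min\{\mu,n\}.
\]
In particular, $\hd(\Msa)\leq 2n+1$. The first inequality is an equality if $\mu<n$ or if $n\leq 2$.
\end{THM}

It follows in $\mathsf{ZFC}$ that every bounded complex of sheaves on $\Msa$ has a bounded injective resolution. Hence $R\mc{H}om(F,G)$ is bounded for all bounded $F$ and $G$, with no assumption of constructibility. It also follows that set theory cannot be removed from the subject: for any fixed manifold of dimension $n\geq 3$, the equation $\hd(\Msa)=n+2$ is equivalent to the continuum hypothesis. The theorem leaves one point undecided. When $n\geq 3$ and $\mu\geq n$, we do not determine whether the dimension is $2n$ or $2n+1$.

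Prelli also obtained bounds for o-minimal sheaves, again under a cardinality hypothesis \cite[Section 4]{prelli09}. Our arguments apply to every o-minimal expansion of the real field in a countable language, including the real field itself and the real exponential field. For these structures they give the exact dimension for every value of the continuum.

Section \ref{definitions} contains the background we need and an o-minimal version of the Main Theorem, which is the version we prove. Section \ref{interpolation_section} contains the geometric core of the paper, an interpolation lemma for definable functions lying in different elementary submodels. In Section \ref{upper_section} we deduce from it that certain cubical complexes have no homology above degree $n$, however large the cube, and we derive the upper bound. The lower bound is proved in Section \ref{lower_section}, which depends only on Section \ref{definitions}. Section \ref{exact_section} treats the remaining cases of equality, and Section \ref{conclusion} records some questions.

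Throughout, $n$ is a positive integer, $2^{\aleph_0}=\aleph_\mu$, and sheaves are sheaves of $\kk$-vector spaces. If $Y$ is a locally closed subset of a space, then $\kk_Y$ is the constant sheaf on $Y$ extended by zero. Complexes are graded homologically. A \emph{rational box} is a product of open intervals with rational endpoints. Our reference for o-minimality is \cite{tame}, and we use cell decomposition and the basic properties of dimension without comment.

\section{Definitions and background}\label{definitions}

\subsection{Geometric background}

Let $\mc{R}$ be an o-minimal expansion of the real field. \emph{Definable} means definable in $\mc{R}$ with parameters. Definable sets are Borel, so there are exactly $2^{\aleph_0}$ of them. We will assume one of the following two conditions.
\begin{enumerate}
\item[(P)] $\mc{R}$ is polynomially bounded, and its field of exponents, consisting of those $q\in\R$ for which $w\mapsto w^q$ is definable on $(0,\infty)$, is countable.
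\item[(C)] The language of $\mc{R}$ is countable.
\end{enumerate}
The structure $\Ran$ is o-minimal and satisfies (P), with field of exponents $\mathbb{Q}$ \cite{vdd86}. Its bounded definable sets are the bounded subanalytic sets.

We use (P) through the following preparation theorem. For $\Ran$ it is due to Parusi\'nski \cite{parusinski} and to Lion and Rolin \cite{LR}.

\begin{theorem}[van den Dries--Speissegger \cite{DS}]\label{preparation}
Suppose that $\mc{R}$ is polynomially bounded and that $f:\R^j\times\R\to\R$ is definable. Then $\R^j\times\R$ is covered by finitely many definable sets on each of which
\[
f(z,w)=\alpha(z)\,|w-\theta(z)|^q\,u(z,w),\qquad w\neq\theta(z),\qquad |u(z,w)-1|<1/2,
\]
for some definable functions $\alpha,\theta,u$ and some $q$ in the field of exponents.
\end{theorem}

\begin{definition}
The \emph{o-minimal spectrum} $X_n$ is the set of ultrafilters on the Boolean algebra of definable subsets of $\R^n$. For definable $Y\subseteq\R^n$, let $\wt{Y}=\{p\in X_n\mid Y\in p\}$. The sets $\wt{W}$ with $W$ definable and open form a basis for the topology of $X_n$. We call a subset of $X_n$ \emph{bounded} if it is included in $\wt{(0,1)^n}$.
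\end{definition}

The space $X_n$ is spectral, of Krull dimension $n$, and its quasi-compact open sets are the basic ones. Sheaves on $X_n$ are the same as sheaves on the site of definable open subsets of $\R^n$ with finite coverings. See \cite{EJP} for these facts. When $\mc{R}$ is the real field, $X_n$ is the real spectrum of $\R[x_1,\dots,x_n]$. We write $\hd(X_n)$ for the homological dimension of the category of sheaves on $X_n$. Since $\kk$ is a field, this is also the flabby dimension.

\begin{THMtwo}
Suppose that $\mc{R}$ satisfies \textup{(P)} or \textup{(C)}. Then
\[
n+1+\min\{\mu,n-1\}\ \leq\ \hd(X_n)\ \leq\ n+1+\min\{\mu,n\}.
\]
The first inequality is an equality if $\mu<n$, if $n\leq 2$, or if $\mc{R}$ satisfies \textup{(C)}.
\end{THMtwo}

\subsection{Homological background}

Our categories need not have enough projectives, so we define projective dimension by means of $\Ext$. For a sheaf or bounded complex of sheaves $E$, we write $\pd E\leq d$ if $\Ext^i(E,G)=0$ for all sheaves $G$ and all $i>d$. The homological dimension is the supremum of $\pd F$ over all sheaves $F$. The two standard filtrations of a bounded complex give
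\begin{equation}\label{truncation}
\pd E\leq\max_e\,(e+\pd E_e)\qquad\text{and}\qquad \pd E\leq\max_e\,(e+\pd H_e(E)),
\end{equation}
where $\pd 0=-\infty$.

The first part of the next lemma sharpens a reduction in \cite[Section 5]{prelli09}. It shows that version 2 of the Main Theorem implies the original.

\begin{lemma}\label{reduction}
\leavevmode
\begin{enumerate}
\item If $\mc{R}=\Ran$ and $\dim M=n$, then $\hd(\Msa)=\hd(X_n)$.
\item If $\pd\kk_U\leq d$ for every bounded open $U\subseteq X_n$, then $\hd(X_n)\leq d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two general facts. First, by Baer's criterion, the homological dimension of a Grothendieck category is the supremum of the projective dimensions of the quotients of the members of any generating set. Second, if $j$ is an open inclusion, then $\pd j_!F=\pd F$. This is because $\Ext^i(j_!F,G)=\Ext^i(F,j^{-1}G)$ and $j^{-1}j_!$ is the identity.

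For (1), consider the subsets $B$ of $M$ which are images of $(0,1)^n$ under an analytic chart defined near $[0,1]^n$. Since $(0,1)^n$ is semialgebraically homeomorphic to $\R^n$, sheaves on the site which $\Msa$ induces on $B$ are the same as sheaves on $X_n$. Hence $\hd(\Msa)\geq\hd(X_n)$. The sheaves $\kk_W$, for $W$ a subanalytic open subset of $M$ included in some such $B$, generate the category of sheaves on $\Msa$. Each of their quotients is extended by zero from $B$, and this gives the opposite inequality.

For (2), identify $X_n$ with $\wt{(0,1)^n}$. The sheaves $\kk_U$ generate, and every subsheaf of $\kk_U$ is of the form $\kk_{U'}$ with $U'$ open. The quotient $\kk_U/\kk_{U'}$ has projective dimension at most $d+1$.
\end{proof}

Call a sheaf on $X_n$ \emph{constructible} if it has a finite filtration whose quotients are of the form $\kk_{\wt{Y}}$, with $Y$ a difference of two definable open sets.

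\begin{lemma}\label{constructible}
\leavevmode
\begin{enumerate}
\item If $F$ is constructible, then $\pd F\leq n$, and each functor $\Ext^i(F,-)$ commutes with direct sums.
\item If $F$ is the colimit of a sequence $F_1\to F_2\to\cdots$ of constructible sheaves, then $\pd F\leq n+1$, and $\Ext^{n+1}(F,G)\cong\lim^1_j\Ext^n(F_j,G)$ naturally in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $F=\kk_{\wt{Y}}$, where $Y$ is a definable closed subset of a definable open set $W$. Then $\Ext^i(F,G)=H^i_{\wt{Y}}(\wt{W},G)$. On a spectral space of Krull dimension at most $n$, cohomology with supports in a constructible closed set vanishes above degree $n$. This is Scheiderer's theorem \cite{scheiderer}, in the form given in \cite[Tag 0A3G]{stacks}. The assertion about sums follows from the long exact sequence of the pair $(\wt{W},\wt{W}\setminus\wt{Y})$, since the cohomology of a spectral space commutes with filtered colimits. Item (2) follows from (1) and the exact sequence $0\to\bigoplus_jF_j\to\bigoplus_jF_j\to F\to 0$.
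\end{proof}

We also need a form of Auslander's lemma \cite{auslander} for complexes.

\begin{lemma}\label{auslander}
Let a bounded complex of sheaves $E$ be the union of a continuous increasing chain $\langle E^\alpha\mid\alpha<\lambda\rangle$ of subcomplexes. If $E^0$ and all the quotients $E^{\alpha+1}/E^\alpha$ have projective dimension at most $d$, then so does $E$.
\end{lemma}

\begin{proof}
Let $J$ be an injective resolution of a sheaf, and let $z$ be a cocycle of degree $i>d$ in $\Hom(E,J)$. We recursively choose compatible cochains $w_\alpha\in\Hom(E^\alpha,J)$ with $dw_\alpha=z\restriction E^\alpha$. The hypothesis on $E^0$ gives $w_0$, and at limit stages we take unions. Given $w_\alpha$, use injectivity to extend it to a cochain $w$ on $E^{\alpha+1}$. Then $z\restriction E^{\alpha+1}-dw$ is a cocycle in $\Hom(E^{\alpha+1}/E^\alpha,J)$, so it equals $dw'$ for some $w'$ in that complex. Let $w_{\alpha+1}=w+w'$. The union of the $w_\alpha$ has coboundary $z$.
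\end{proof}

\section{An interpolation lemma}\label{interpolation_section}

In this section and the next, $\mc{R}$ satisfies (P) or (C), and $U$ is a fixed bounded open subset of $X_n$. Fix a sufficiently large regular cardinal $\chi$ and a well-ordering $\vartriangleleft$ of $H(\chi)$. By a \emph{model} we mean an elementary submodel of $(H(\chi),\in,\vartriangleleft,\mc{R},U)$. This structure has definable Skolem functions, so any intersection of models is a model. We will often use the fact that a countable set which belongs to a model is a subset of that model.

\begin{definition}
A \emph{cube} consists of a finite set $I$ and a family $\langle N_S\mid S\subseteq I\rangle$ of countable models such that $N_{S\cap T}=N_S\cap N_T$ for all $S,T\subseteq I$. A set or function is \emph{$S$-definable} if it is definable and is an element of $N_S$. For $A\subseteq I$, we let $\up A=\{S\mid A\subseteq S\subseteq I\}$.
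\end{definition}

Fix a cube. By elementarity, the $S$-definable sets are closed under first-order operations, and each of them is a finite union of $S$-definable cells. Likewise, if $f$ is $S$-definable, then the data in Theorem \ref{preparation} may be taken to be $S$-definable.

Fix also an elementary extension $\R^*$ of $\mc{R}$ in which every point of $X_n$ is realized. We use the same symbol for a definable set or function and for its interpretation in $\R^*$.

\begin{definition}
For $x\in(\R^*)^j$ and $A\subseteq I$, let
\[
K_A(x)=\{f(x)\mid f:\R^j\to\R\text{ is $A$-definable}\}.
\]
Let $D(x,A)$ be the set of $S\in\up A$ such that every $S$-definable set containing $x$ includes an $A$-definable set containing $x$.
\end{definition}

Thus $K_A(x)$ is a subfield of $\R^*$, and $S\in D(x,A)$ says that $N_S$ has no more information about $x$ than $N_A$ does. For the empty tuple $x$ we have $K_A(x)=\R\cap N_A$ and $D(x,A)=\up A$. We say that $s,y\in\R^*$ \emph{lie in the same cut} of a subfield $K$ if no element of $K$ lies in the closed interval between them. In particular, neither is then in $K$.

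\begin{lemma}\label{basic}
Let $x\in(\R^*)^j$ and $y\in\R^*$.
\begin{enumerate}
\item If $A\subseteq B\subseteq S$, then $S\in D(x,A)$ if and only if $B\in D(x,A)$ and $S\in D(x,B)$.
\item If $f$ is an $A$-definable map on $\R^j$, then $D(x,A)\subseteq D(f(x),A)$.
\item Suppose that $S\in D(x,A)$. Then $S\notin D((x,y),A)$ if and only if some element of $K_S(x)$ lies in the same cut of $K_A(x)$ as $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate, and (2) follows by taking first a preimage and then an image under $f$.

For (3), suppose first that $f$ is $S$-definable and that $f(x)$ lies in the same cut of $K_A(x)$ as $y$. One of the $S$-definable sets $\{(z,w)\mid w\leq f(z)\}$ and $\{(z,w)\mid w>f(z)\}$ contains $(x,y)$. Consider any $A$-definable cell containing $(x,y)$. Since $y\notin K_A(x)$, its fiber over $x$ is an open interval with endpoints in $K_A(x)\cup\{\pm\infty\}$. This interval contains $f(x)$, so the cell is included in neither of the two sets. Hence $S\notin D((x,y),A)$.

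Now suppose that there is no such $f$. If $y\in K_A(x)$, then $S\in D((x,y),A)$ by (2). Otherwise $y\notin K_S(x)$, so any $S$-definable set containing $(x,y)$ includes an $S$-definable cell
\[
\{(z,w)\mid z\in C,\ f(z)<w<g(z)\}
\]
containing $(x,y)$. By assumption there are $A$-definable $f'$ and $g'$ with $f(x)\leq f'(x)<y<g'(x)\leq g(x)$; if $f$ or $g$ is infinite, we leave it unchanged. The $S$-definable set of $z\in C$ with $f(z)\leq f'(z)$ and $g'(z)\leq g(z)$ includes an $A$-definable set $C'$ containing $x$. Then $\{(z,w)\mid z\in C',\ f'(z)<w<g'(z)\}$ is an $A$-definable subset of the cell, and it contains $(x,y)$.
\end{proof}

For positive $s,t\in\R^*$, write $s\asymp t$ if both $s/t$ and $t/s$ are less than some natural number.

\begin{lemma}\label{magnitudes}
Assume \textup{(P)}, and let $S\in D(x,A)$. Then for every positive $s\in K_S(x)$ there is a positive $r\in K_A(x)$ with $s\asymp r$.
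\end{lemma}

\begin{proof}
We argue by induction on the length of $x$. If $x$ is empty, then $s$ is real and we take $r=1$. Let $x=(x',y)$. By Lemma \ref{basic}(2) we have $S\in D(x',A)$, so the induction hypothesis applies to $x'$. By Theorem \ref{preparation},
\[
s\asymp|\alpha(x')|\,|y-\theta(x')|^q
\]
for some $S$-definable $\alpha$ and $\theta$ with $y\neq\theta(x')$. The field of exponents is countable, so $w\mapsto w^q$ is $A$-definable. The induction hypothesis handles $|\alpha(x')|$, and it remains to handle $|y-\theta(x')|$.

By symmetry we may assume that $\theta(x')<y$. The set $\{(z,w)\mid\theta(z)<w\}$ includes an $A$-definable cell containing $x$. This cell is either the graph of a function $\varphi$ or a band with a finite lower boundary $\varphi$. In both cases $\varphi$ is $A$-definable and $\theta(x')\leq\varphi(x')\leq y$. Thus
\[
y-\theta(x')=\big(y-\varphi(x')\big)+\big(\varphi(x')-\theta(x')\big)
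\]
is a sum of two nonnegative terms. The first is in $K_A(x)$. The second is in $K_S(x')$, so it is either zero or $\asymp$-equivalent to an element of $K_A(x')$. The sum is therefore $\asymp$-equivalent to an element of $K_A(x)$.
\end{proof}

The next lemma is the main result of this section. Interpolation over elementary submodels is familiar from the study of Freese--Nation properties \cite{FKS, milovich}. In our setting it is asserted only at those $x$ about which the larger models have no new information.

\begin{lemma}\label{interpolation}
Suppose that $S\cup T\in D(x,S\cap T)$. If $s\in K_S(x)$, $t\in K_T(x)$, and $s\leq t$, then there is an $r\in K_{S\cap T}(x)$ with $s\leq r\leq t$.
\end{lemma}

\begin{proof}
Let $A=S\cap T$. Write $s=f(x)$ and $t=g(x)$, where $f$ is $S$-definable and $g$ is $T$-definable. By hypothesis, any $(S\cup T)$-definable condition which holds at $x$ holds throughout some $A$-definable set containing $x$.

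\textbf{Case 1: (P) holds.} If $s=t$, then $f$ and $g$ agree on some $A$-definable $C$ containing $x$. Their common restriction to $C$ belongs to $N_S\cap N_T=N_A$, so $s\in K_A(x)$.

Suppose that $s<t$. By Lemma \ref{magnitudes}, there are an $A$-definable function $\eta$, a natural number $m$, and an $A$-definable $C$ containing $x$ such that
\[
0<\eta\leq g-f\leq m\eta\quad\text{on }C.
\]
Let $\mc{F}$ be the set of all definable $\varphi:C\to\R$ for which $(f-\varphi)/\eta$ is bounded on $C$. Then $\mc{F}\in N_S$. Replacing $f$ by $g$ in this definition gives the same set, so $\mc{F}\in N_T$ as well. Hence $\mc{F}\in N_A$, and since $\mc{F}$ is nonempty it has an $A$-definable element $\varphi$. Now
\[
\frac{s-\varphi(x)}{\eta(x)}\qquad\text{and}\qquad\frac{t-\varphi(x)}{\eta(x)}
\]
are bounded in absolute value by a natural number, and they differ by at least $1$. So there is a rational number $q$ between them, and $r=\varphi(x)+q\eta(x)$ is as required.

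\textbf{Case 2: (C) holds.} Definable closure is a pregeometry on $\R$. Let $\mathfrak{B}$ be its $\vartriangleleft$-least basis, which belongs to every model. By elementarity, any definable set in a model $N$ is definable with parameters from $\mathfrak{B}\cap N$. Since the language is countable, every set definable with such parameters belongs to $N$.

Choose an $A$-definable $C$ containing $x$ on which $f\leq g$. We may write $f=F(\cdot,c)$ and $g=G(\cdot,d)$, where
\begin{itemize}
\item $C$, $F$, and $G$ are definable with parameters from $\mathfrak{B}\cap N_A$, and
\item $c$ and $d$ list distinct elements of $\mathfrak{B}\cap(N_S\setminus N_A)$ and $\mathfrak{B}\cap(N_T\setminus N_A)$, respectively.
\end{itemize}
Since $N_S\cap N_T=N_A$, the tuples $c$ and $d$ have no common entry. So $(c,d)$ is independent over $\mathfrak{B}\cap N_A$, and hence is an interior point of every $A$-definable set containing it. Apply this to the set of $(c',d')$ such that $F(\cdot,c')\leq G(\cdot,d')$ on $C$. We obtain a rational box $Q$ containing $c$ such that $F(\cdot,c')\leq g$ on $C$ for all $c'\in Q$. The function $\varphi(z)=\sup_{c'\in Q}F(z,c')$ on $C$ is $A$-definable and satisfies $f\leq\varphi\leq g$. Let $r=\varphi(x)$.
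\end{proof}

\section{Cubes of models and the upper bound}\label{upper_section}

We first set up some finite combinatorics. Let $I$ be a finite linearly ordered set. A family $\mc{C}$ of subsets of $I$ is \emph{convex} if it contains every set lying between two of its members. For such a family, let $C(\mc{C})$ be the complex of vector spaces with one basis element $[S]$ in degree $|I\setminus S|$ for each $S\in\mc{C}$, and with differential
\begin{equation}\label{differential}
\partial[S]=\sum_{i\in I\setminus S}(-1)^{|\{j\in I\setminus S\,\mid\, j<i\}|}\,[S\cup\{i\}],
\end{equation}
where terms outside $\mc{C}$ are omitted. Let $h(\mc{C})$ be the largest degree in which $C(\mc{C})$ has nonzero homology, or $-\infty$ if there is none. The complex $C(\up A)$ is acyclic unless $A=I$, so $h(\up A)\leq 0$ for every $A$.

If $\mc{C}'\subseteq\mc{C}$ is upward closed in $\mc{C}$, then $C(\mc{C}')$ is a subcomplex of $C(\mc{C})$ with quotient $C(\mc{C}\setminus\mc{C}')$. The long exact sequence gives
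\begin{align}
h(\mc{C})&\leq\max\{h(\mc{C}'),\ h(\mc{C}\setminus\mc{C}')\},\label{h1}\\
h(\mc{C}\setminus\mc{C}')&\leq\max\{h(\mc{C}),\ h(\mc{C}')+1\},\label{h2}\\
h(\mc{C}')&\leq\max\{h(\mc{C}),\ h(\mc{C}\setminus\mc{C}')-1\}.\label{h3}
\end{align}

\begin{definition}
Let $\mc{D}'\subseteq\mc{D}$ be downward closed subfamilies of $\up A$. We call $\mc{D}'$ a \emph{reduction} of $\mc{D}$ if, whenever $S,T\in\mc{D}\setminus\mc{D}'$ and $S\cup T\in\mc{D}$, we have $S\cap T\in\mc{D}\setminus\mc{D}'$.
\end{definition}

\begin{lemma}\label{reductions}
\leavevmode
\begin{enumerate}
\item If $\mc{D}'$ is a reduction of $\mc{D}$, then $\mc{D}\setminus\mc{D}'$ is the disjoint union of the families $\mc{D}\cap\up B$, where $B$ ranges over the minimal members of $\mc{D}\setminus\mc{D}'$. Members of distinct such families are incomparable.
\item If $\mc{D}_0=\up A$ and $\mc{D}_{j+1}$ is a reduction of $\mc{D}_j$ for each $j<r$, then $h(\mc{D}_r)\leq r$.
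\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the union of these families is $\mc{D}\setminus\mc{D}'$, since the latter is upward closed in $\mc{D}$. If some member of $\mc{D}$ includes two minimal members $B$ and $B'$, then $B\cap B'\in\mc{D}\setminus\mc{D}'$, and so $B=B'$. This gives both disjointness and incomparability.

For (2), we show by induction on $j$ that $h(\mc{D}_j\cap\up B)\leq j$ for every $B\supseteq A$. This is clear for $j=0$. The family $\mc{D}_{j+1}\cap\up B$ is a reduction of $\mc{D}_j\cap\up B$. By (1), the complex of their difference is a direct sum of complexes $C(\mc{D}_j\cap\up B')$. The induction hypothesis and (\ref{h2}) complete the step.
\end{proof}

Now fix a cube indexed by the subsets of $I$.

\begin{lemma}\label{onestep}
For all $x$, $y$, and $A$, the family $D((x,y),A)$ is a reduction of $D(x,A)$. Consequently $h(D(a,A))\leq n$ for every $a\in(\R^*)^n$.
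\end{lemma}

\begin{proof}
By Lemma \ref{basic}, both families are downward closed in $\up A$, and the first is included in the second. Let $S$ and $T$ lie in their difference, with $S\cup T\in D(x,A)$. By Lemma \ref{basic}(3), there are $s\in K_S(x)$ and $t\in K_T(x)$ in the same cut of $K_A(x)$ as $y$. By Lemma \ref{basic}(1), we have $S\cap T\in D(x,A)$ and $S\cup T\in D(x,S\cap T)$. Lemma \ref{interpolation} therefore gives an element of $K_{S\cap T}(x)$ between $s$ and $t$. It lies in the same cut, so $S\cap T\notin D((x,y),A)$.

The last assertion follows from Lemma \ref{reductions}(2), on adding the coordinates of $a$ one at a time.
\end{proof}

Call a family $\mc{C}$ \emph{$a$-invariant} if, whenever $S\in D(a,A)$, we have $S\in\mc{C}$ if and only if $A\in\mc{C}$.

\begin{lemma}\label{invariant}
Let $a\in(\R^*)^n$, and let $\mc{C}$ be convex and $a$-invariant. If $h(D(a,A))\leq d$ for all $A\in\mc{C}$, then $h(\mc{C})\leq d$. In particular, $h(\mc{C})\leq n$.
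\end{lemma}

\begin{proof}
For $j\leq n$ and $A\subseteq I$, let $\mc{C}_{j,A}=\mc{C}\cap D((a_1,\dots,a_j),A)$. We show that $h(\mc{C}_{j,A})\leq d$ by downward induction on $j$ and, for fixed $j$, by downward induction on $A$. This suffices, since $\mc{C}=\mc{C}_{0,\emptyset}$.

By invariance, $\mc{C}_{n,A}$ is $D(a,A)$ if $A\in\mc{C}$ and is empty otherwise. Let $j<n$. By Lemmas \ref{onestep} and \ref{reductions}(1), the complex of $\mc{C}_{j,A}\setminus\mc{C}_{j+1,A}$ is a direct sum of complexes $C(\mc{C}_{j,A}\cap\up B)$, for certain
\[
B\in D((a_1,\dots,a_j),A)\setminus D((a_1,\dots,a_{j+1}),A).
\]
Each such $B$ properly includes $A$, and $\mc{C}_{j,A}\cap\up B=\mc{C}_{j,B}$ by Lemma \ref{basic}(1). The induction hypotheses and (\ref{h1}) now give $h(\mc{C}_{j,A})\leq d$.
\end{proof}

We apply this to approximations of the open set $U$. For a model $N$, let
\[
U(N)=\bigcup\big\{\wt{W}\ \big|\ W\in N\text{ is definable and open, and }\wt{W}\subseteq U\big\}.
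\]
Given a cube and a point $p\in X_n$, let
\[
\mc{P}_p=\{S\subseteq I\mid p\in U(N_S)\}.
\]
This family is upward closed.

\begin{lemma}\label{stalks}
If $a\in(\R^*)^n$ realizes $p$, then $\mc{P}_p$ is $a$-invariant. Moreover, $h(\mc{P}_p)\leq n-1$.
\end{lemma}

\begin{proof}
Suppose that $S\in D(a,A)\cap\mc{P}_p$. There is an $S$-definable open $W$ with $a\in W$ and $\wt{W}\subseteq U$, and hence an $A$-definable $C$ with $a\in C\subseteq W$. By elementarity, $N_A$ contains a definable open $W'$ with $C\subseteq W'$ and $\wt{W'}\subseteq U$. So $A\in\mc{P}_p$, which proves invariance. Lemma \ref{invariant} now applies to the complement of $\mc{P}_p$, and (\ref{h3}) gives $h(\mc{P}_p)\leq\max\{0,n-1\}$.
\end{proof}

It remains to assemble $\kk_U$ from these approximations. We do so by repeatedly writing a model as the union of a chain of smaller ones. This device goes back to Davies \cite{davies}; see \cite{SS} for an exposition, and \cite{milovich} for its use with cubes of subalgebras. Each repetition adds one dimension to a cube. Item (2) below charges one degree for each of these dimensions, and is an explicit form of the bound in \cite{prelli09}. Item (1) charges only for the homology of the cube.

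\begin{lemma}\label{assembly}
\leavevmode
\begin{enumerate}
\item Let $d\geq 0$, and suppose that $h(\mc{P}_p)\leq d$ for every cube and every $p\in X_n$. Then $\pd\kk_U\leq n+1+d$.
\item If $\mu$ is finite, then $\pd\kk_U\leq n+\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a model, and let $\vec{P}=\langle P_1,\dots,P_\ell\rangle$ be a finite sequence of models. None of these need be countable. Put $I=\{1,\dots,\ell\}$ and
\[
N_S=N\cap\bigcap_{i\in I\setminus S}P_i\qquad(S\subseteq I).
\]
Let $E(N;\vec{P})$ be the complex of sheaves whose term in degree $e$ is
\[
\bigoplus_{|I\setminus S|=e}\kk_{U(N_S)}
\]
and whose differential is given by the inclusions, with the signs of (\ref{differential}). We prove the following by induction on $|N|$, for all $\vec{P}$ simultaneously:
\begin{itemize}
\item under the hypothesis of (1), $\pd E(N;\vec{P})\leq n+1+d$;
\item if $|N|\leq\aleph_m$ with $m$ finite, then $\pd E(N;\vec{P})\leq n+\ell+m$.
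\end{itemize}
This suffices. Indeed, if $\vec{P}$ is empty and $N$ is a model of size $2^{\aleph_0}$ containing every definable set, then $E(N;\vec{P})=\kk_U$.

Suppose first that $N$ is countable, and write $E=E(N;\vec{P})$. Then the $N_S$ form a cube, and the stalk of $E$ at $p$ is $C(\mc{P}_p)$. Enumerate as $W_0,W_1,\dots$ the definable open $W\in N$ with $\wt{W}\subseteq U$. Let $E^j$ be the subcomplex of $E$ obtained by replacing each $U(N_S)$ with
\[
\bigcup\{\wt{W_i}\mid i\leq j\text{ and }W_i\in N_S\}.
\]
Then $E$ is the increasing union of the $E^j$. The atoms $Y$ of the Boolean algebra generated by $W_0,\dots,W_j$ can be listed so that the union of each initial segment of the list is open. On each $\wt{Y}$, the complex $E^j$ is a constant complex of finite-dimensional vector spaces. Hence each $H_e(E^j)$ is constructible, and $\pd H_e(E)\leq n+1$ by Lemma \ref{constructible}(2). Under the hypothesis of (1) we have $H_e(E)=0$ for $e>d$, so the first assertion follows from (\ref{truncation}). For the second, each $\kk_{U(N_S)}$ is the union of a sequence of subsheaves with constructible successive quotients. It has projective dimension at most $n$ by Lemmas \ref{constructible}(1) and \ref{auslander}, so (\ref{truncation}) gives $\pd E\leq n+\ell$.

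Now suppose that $N$ is uncountable. Write it as the union of a continuous increasing chain of models $N^\alpha$ of smaller cardinality. Then $E(N;\vec{P})$ is the union of the continuous chain of subcomplexes $E(N^\alpha;\vec{P})$. The mapping cone of the inclusion $E(N^\alpha;\vec{P})\to E(N^{\alpha+1};\vec{P})$ is isomorphic to
\[
E\big(N^{\alpha+1};\langle P_1,\dots,P_\ell,N^\alpha\rangle\big),
\]
and it is quasi-isomorphic to the cokernel of that inclusion. The induction hypothesis applies to these cones and to $E(N^0;\vec{P})$. In the second assertion, $\ell$ has increased by at most one and $m$ has decreased by at least one. Both assertions therefore follow from Lemma \ref{auslander}.
\end{proof}

\begin{theorem}\label{upper}
If $\mc{R}$ satisfies \textup{(P)} or \textup{(C)}, then $\hd(X_n)\leq n+1+\min\{\mu,n\}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{stalks} and \ref{assembly}, we have $\pd\kk_U\leq n+\min\{\mu,n\}$ for every bounded open $U$. Apply Lemma \ref{reduction}(2).
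\end{proof}

\section{Wedges and the lower bound}\label{lower_section}

In this section $\mc{R}$ is any o-minimal expansion of the real field. Prelli observed that uncountably many wedges based on a line give an open subset of $X_2$ which is not Lindel\"of \cite[Remark 5.1]{prelli09}. We intersect several such families, and we detect the resulting $\Ext$ class by the counting argument behind Kuratowski's characterization of the cardinals $\aleph_r$ \cite{kuratowski}. Compare Osofsky's use of independent idempotents in \cite{osofsky}.

Write the coordinates of $\R^n$ as $(x_1,\dots,x_{n-1},y)$. Let
\[
Y_j=\wt{\{0<y\leq 1/j\}}\qquad\text{and}\qquad Y_\infty=\bigcap_{j\geq 1}Y_j.
\]
These are closed subsets of $\wt{\{y>0\}}$. For a definable open $V\subseteq\{y>0\}$, let $F_V=\kk_{\wt{V}\cap Y_\infty}$.

\begin{lemma}\label{germs}
\leavevmode
\begin{enumerate}
\item $\pd F_V\leq n+1$.
\item Each element of $\Ext^{n+1}(F_V,\bigoplus_tG_t)$ projects to zero in $\Ext^{n+1}(F_V,G_t)$ for all but countably many $t$.
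\item If $y$ takes arbitrarily small values on $V$, then $\Ext^{n+1}(F_V,G)\neq 0$ for some sheaf $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $F_V$ is the colimit of the constructible sheaves $F_j=\kk_{\wt{V}\cap Y_j}$ under the restriction maps. Lemma \ref{constructible} gives (1). It also shows that each class in (2) is represented by a sequence of elements of the groups $\bigoplus_t\Ext^n(F_j,G_t)$, and such a sequence involves only countably many $t$.

For (3), the image of $V$ under $y$ includes an interval $(0,\varepsilon)$, by o-minimality. So for all sufficiently large $l$ we may choose a closed ball
\[
B_l\subseteq V\cap\{1/(l+1)<y<1/l\}
\]
with nonempty interior $B_l^\circ$. Let $\st:\wt{B_l}\to B_l$ send each ultrafilter to its limit. This map is continuous, and the map sending a point to its principal ultrafilter is a continuous section. Hence
\[
H_l=H^n\big(\wt{B_l},\st^{-1}\kk_{B_l^\circ}\big)
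\]
has $H^n(B_l,\kk_{B_l^\circ})=H^n_c(B_l^\circ,\kk)\cong\kk$ as a direct summand.

Let $G_l$ be the direct image of $\st^{-1}\kk_{B_l^\circ}$ under the closed inclusion $\wt{B_l}\to X_n$, and let $G=\bigoplus_lG_l$. The restriction of $F_j$ to $\wt{B_l}$ is the constant sheaf if $l\geq j$ and is zero otherwise. So $\Ext^n(F_j,G)=\bigoplus_{l\geq j}H_l$, and the transition maps are the inclusions. Therefore
\[
\Ext^{n+1}(F_V,G)\ \cong\ {\lim_j}^1\bigoplus_{l\geq j}H_l\ \cong\ \prod_lH_l\Big/\bigoplus_lH_l\ \neq\ 0.\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
$\hd(X_n)\geq n+1+\min\{\mu,n-1\}$.
\end{theorem}

\begin{proof}
Let $r=\min\{\mu,n-1\}$. If $r=0$, then Lemma \ref{germs}(3) suffices, so assume that $r\geq 1$. For $1\leq i\leq r$, choose a set $\Gamma_i\subseteq\R$ of cardinality $\aleph_i$. For $J\subseteq\{1,\dots,r\}$ and $t\in\prod_{i\in J}\Gamma_i$, let
\[
V_t=\{(x,y)\mid y>0\text{ and }|x_i-t_i|<y\text{ for all }i\in J\},
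\]
and write $F_t$ for $F_{V_t}$.

Fix $J=\{i\}$. The sets $\wt{V_t}\cap Y_\infty$ are open in $Y_\infty$. They are pairwise disjoint, because $2y>|t_i-t'_i|$ on $V_t\cap V_{t'}$. So the natural map $\bigoplus_tF_t\to\kk_{Y_\infty}$ is injective. Regard it as a complex in degrees $1$ and $0$, and let $E$ be the tensor product of these $r$ complexes. Since $\kk$ is a field, $E$ is a resolution of a sheaf $F$. Its terms are
\[
E_e=\bigoplus_{|J|=e}\ \bigoplus_{t\in\prod_{i\in J}\Gamma_i}F_t\qquad(0\leq e\leq r).
\]
Each $E_e$ has projective dimension at most $n+1$. Hence, for every $G$,
\begin{equation}\label{corner}
\Ext^{n+1+r}(F,G)\cong\operatorname{coker}\big(\Ext^{n+1}(E_{r-1},G)\to\Ext^{n+1}(E_r,G)\big).
\end{equation}

Let $\Gamma=\prod_{i=1}^r\Gamma_i$. For each $t\in\Gamma$, use Lemma \ref{germs}(3) to choose a sheaf $G_t$ and a nonzero $\xi_t\in\Ext^{n+1}(F_t,G_t)$. Let $G=\bigoplus_{t\in\Gamma}G_t$, and let
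\[
\xi=\langle\xi_t\mid t\in\Gamma\rangle\in\prod_{t\in\Gamma}\Ext^{n+1}(F_t,G)=\Ext^{n+1}(E_r,G).
\]
We claim that $\xi$ is nonzero in the cokernel (\ref{corner}).

Suppose not. For $t\in\Gamma$, write $t^i$ for $t$ with its $i$th coordinate omitted. There are then classes $\eta_s\in\Ext^{n+1}(F_s,G)$, indexed by the summands of $E_{r-1}$, such that each $\xi_t$ is a signed sum of the pullbacks of $\eta_{t^1},\dots,\eta_{t^r}$. By Lemma \ref{germs}(2), the set $\Sigma_s$ of $t\in\Gamma$ for which $\eta_s$ has nonzero projection to $\Ext^{n+1}(F_s,G_t)$ is countable. Since $\xi_t\neq 0$, every $t\in\Gamma$ belongs to $\Sigma_{t^i}$ for some $i$.

We contradict this by choosing $t_r,t_{r-1},\dots,t_1$ in turn. Once $t_{i+1},\dots,t_r$ are fixed, at most $\aleph_{i-1}$ possibilities remain for $t^i$. The corresponding sets $\Sigma_{t^i}$ together have at most $\aleph_{i-1}$ elements, so we may choose $t_i\in\Gamma_i$ different from the $i$th coordinate of each of them. The resulting $t$ lies in no $\Sigma_{t^i}$.
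\end{proof}

\section{Supporting hypersurfaces and the exact value}\label{exact_section}

Theorems \ref{upper} and \ref{lower} prove both inequalities of the Main Theorem, and the two bounds agree when $\mu<n$. The following theorem covers the remaining cases.

\begin{theorem}\label{exact}
Suppose that $\mc{R}$ satisfies \textup{(C)}, or that $\mc{R}$ satisfies \textup{(P)} and $n\leq 2$. Then $\hd(X_n)\leq 2n$.
\end{theorem}

Fix a bounded open $U\subseteq X_n$. By Lemma \ref{reduction}(2), it suffices to show that $\pd\kk_U\leq 2n-1$. Let
\[
Z=\R^n\setminus\bigcup\{W\mid W\text{ is definable and open, and }\wt{W}\subseteq U\}.
\]
This set is closed and belongs to every model, but it need not be definable.

We first dispose of the case $n=1$. Among the open intervals $W$ with $\wt{W}\subseteq U$, select all those with rational endpoints. For each component of $\R\setminus Z$ and each of its two endpoints, select also one such $W$ which lies in that component and has that endpoint, if there is one. By compactness, every open interval $W$ with $\wt{W}\subseteq U$ is covered by finitely many of the selected intervals. So $U$ is a countable union of basic open sets, and $\pd\kk_U\leq 1$ by Lemmas \ref{constructible} and \ref{auslander}.

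From now on let $n\geq 2$. Fix a cube and a point $p\in X_n$, realized by $a\in(\R^*)^n$, and write $\mc{P}=\mc{P}_p$. By Lemma \ref{assembly}(1), it suffices to prove that
\begin{equation}\label{goal}
h(\mc{P})\leq n-2.
\end{equation}
This is clear if $\mc{P}$ is empty or contains $\emptyset$, so we assume that neither is the case. Then $p\in U$, so $a$ is infinitesimally close to a point $b\in\R^n$. We have $b\in Z$, since otherwise a rational box around $b$ would show that $\emptyset\in\mc{P}$.

Let $\dim_Sb$ be the least dimension of an $S$-definable set containing $b$, and let $Y$ be such a set of least dimension. The points of $Y$ near which $Y$ is not a $C^1$ submanifold of that dimension form an $S$-definable set of smaller dimension. So $Y$ is such a submanifold near $b$. Applying this to the union of two choices of $Y$, we see that the germ of $Y$ at $b$ does not depend on the choice. Denote this germ by $Y_S$ and its tangent space at $b$ by $L_S$. If $S\subseteq T$, then $Y_T\subseteq Y_S$. Also, $\dim_Sb=0$ if and only if $b\in N_S$. Let
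\[
\mc{G}=\{S\subseteq I\mid\dim_Sb=n\}.
\]

\begin{lemma}\label{loci}
\leavevmode
\begin{enumerate}
\item If $S\in D(a,A)$, then $Y_S=Y_A$.
\item If $A\notin\mc{G}$, then $h(D(a,A))\leq n-1$.
\item If $S\in\mc{P}$, then $\dim_Sb\leq n-1$. If equality holds, then one of the two sides of the hypersurface $Y_S$ contains $a$ and is disjoint from $Z$ near $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), let $d=\dim_Ab$, and choose an $A$-definable cell of dimension $d$ containing $b$. For some coordinate projection $\pi:\R^n\to\R^d$, this cell is the graph of a continuous $A$-definable map on an open subset of $\R^d$. In particular, $\dim_S\pi(b)=\dim_Sb$ for all $S\supseteq A$.

For (1), it suffices to show that $\dim_S\pi(b)=d$. Suppose that $\pi(b)$ lies in an $S$-definable set $\Delta\subseteq\R^d$ of dimension less than $d$. One of $\Delta$ and $\R^d\setminus\Delta$ contains $\pi(a)$. By Lemma \ref{basic}(2), that set includes an $A$-definable $C$ containing $\pi(a)$. Then $\pi(b)$ is in the closure of $C$. It is not in the boundary of $C$, which is $A$-definable and has dimension less than $d$. So $C$ is a neighborhood of $\pi(b)$. This is a contradiction, since neither $\Delta$ nor its complement is such a neighborhood.

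For (2), we have $d<n$, so we may assume that $\pi$ omits the first coordinate. There is then an $A$-definable $\varphi:\R^d\to\R$, continuous near $\pi(b)$, with $b_1=\varphi(\pi(b))$. The element $\varepsilon=a_1-\varphi(\pi(a))$ is zero or infinitesimal. The tuple $a'=(\varepsilon,a_2,\dots,a_n)$ is the image of $a$ under an $A$-definable bijection of $\R^n$, so $D(a,A)=D(a',A)$. By o-minimality, every definable subset of $\R$ containing $\varepsilon$ includes a set containing $\varepsilon$ of the form $\{0\}$, $(0,q)$, or $(-q,0)$, with $q$ rational. Thus $D(\varepsilon,A)=\up A$. By Lemma \ref{onestep}, $D(a',A)$ is obtained from $\up A$ by $n-1$ reductions, and Lemma \ref{reductions}(2) applies.

For (3), let $W$ be an $S$-definable open set with $a\in W$ and $\wt{W}\subseteq U$. Then $W$ is disjoint from $Z$, so $b$ lies in the boundary of $W$, which has dimension at most $n-1$. If $\dim_Sb=n-1$, then the germ of this boundary at $b$ is $Y_S$. Near $b$, each side of $Y_S$ is therefore either included in $W$ or disjoint from it, and $a$ lies in a side of the first kind.
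\end{proof}

\begin{lemma}\label{criterion}
Suppose that there is a downward closed family $\mc{D}$ such that
\begin{itemize}
\item $\mc{G}\subseteq\mc{D}$ and $\mc{D}\cap\mc{P}=\emptyset$,
\item whether $S\in\mc{D}$ depends only on $Y_S$, and
\item $h(\mc{D})\leq n-1$.
\end{itemize}
Then \textup{(\ref{goal})} holds.
\end{lemma}

\begin{proof}
Let $\mc{C}$ be the complement of $\mc{P}$. The family $\mc{C}\setminus\mc{D}$ is convex and disjoint from $\mc{G}$. It is $a$-invariant by Lemmas \ref{stalks} and \ref{loci}(1). Hence $h(\mc{C}\setminus\mc{D})\leq n-1$, by Lemmas \ref{invariant} and \ref{loci}(2). Now (\ref{h1}) gives $h(\mc{C})\leq n-1$, and (\ref{h3}) gives $h(\mc{P})\leq\max\{0,n-2\}=n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
It remains to find a family $\mc{D}$ as in Lemma \ref{criterion}. If $\mc{G}$ is empty, then the empty family will do. So we may assume that $\emptyset\in\mc{G}$, and in particular that $b\notin N_\emptyset$.

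\textbf{Case 1: $n=2$.} A \emph{supporting pair} $(Y,Y^+)$ consists of the germ $Y$ at $b$ of a definable $C^1$ curve through $b$, together with one of its two sides $Y^+$, such that
\begin{itemize}
\item $Y^+$ is disjoint from $Z$ near $b$, and
\item each of the two branches of $Y\setminus\{b\}$ contains points of $Z$ arbitrarily close to $b$.
\end{itemize}

\begin{claim}\label{pairs}
There are at most two supporting pairs, and at most one of them has $a\in Y^+$.
\end{claim}

\begin{proof}
Let $(Y_0,Y_0^+)$ and $(Y_1,Y_1^+)$ be supporting pairs whose sides meet arbitrarily close to $b$. By o-minimality, each branch of $Y_1$ is, near $b$, either included in $Y_0^+$ or disjoint from it. It contains points of $Z$, so it is disjoint from $Y_0^+$. The germ $Y_0^+$ has arbitrarily small connected representatives. These avoid $Y_1$ and meet $Y_1^+$, so $Y_0^+\subseteq Y_1^+$. By symmetry the two sides are equal, and hence so are the two pairs.

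Two sides containing $a$ meet arbitrarily close to $b$, which gives the second assertion. For the first, each side includes an initial segment of every ray from $b$ whose direction lies in a certain open half-circle. Among any three open half-circles, two intersect.
\end{proof}

If there is a supporting pair with $a\in Y^+$, let $Y^\dagger$ be its curve. Otherwise let $Y^\dagger$ be the germ of $\{b\}$. Let
\[
\mc{Q}=\{S\subseteq I\mid Y_S=Y^\dagger\text{ or }\dim_Sb=0\}.
\]
We claim that $S\in\mc{Q}$ if and only if $Y^\dagger$ has an $S$-definable representative. If it has one, then $Y_S\subseteq Y^\dagger$, so $S\in\mc{Q}$. In the other direction, only the case $b\in N_S$ needs an argument. In that case the set of supporting pairs belongs to $N_S$. It is finite by Claim \ref{pairs}, so each of its members belongs to $N_S$ and has a representative there.

Any two representatives of $Y^\dagger$ agree on some rational box around $b$. It follows that $\mc{Q}$ is closed under intersections, as well as upward closed. So $\mc{Q}$ is empty or of the form $\up B$. Let $\mc{D}$ be its complement. Then $h(\mc{D})\leq 1$ by (\ref{h2}). Clearly $\mc{G}\subseteq\mc{D}$, and membership in $\mc{D}$ depends only on $Y_S$.

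It remains to check that $\mc{P}\subseteq\mc{Q}$. Let $S\in\mc{P}$ with $\dim_Sb=1$. The germ $Y_S$ has an $S$-definable representative which is a continuous graph over a rational interval of one of the axes. Suppose that one of its branches avoids $Z$ near $b$. Then $b$ is an endpoint of a component of the complement of $Z$ in this graph. Such endpoints form a countable set belonging to $N_S$, so $b\in N_S$, a contradiction. Hence $Y_S$ and the side given by Lemma \ref{loci}(3) form a supporting pair, and $Y_S=Y^\dagger$.

\textbf{Case 2: (C) holds.} Here we work with the tangent spaces $L_S$.

\begin{claim}\label{tangent}
$L_{S\cap T}=L_S+L_T$ for all $S,T\subseteq I$.
\end{claim}

\begin{proof}
Let $\mathfrak{B}$ be as in the proof of Lemma \ref{interpolation}. Write $b=\Phi(c)$, where $\Phi$ is definable without parameters and $c=(c_1,\dots,c_m)$ lists distinct elements of $\mathfrak{B}$. Since $c$ is independent, $\Phi$ is $C^1$ near $c$. As $N_{S\cap T}=N_S\cap N_T$, it suffices to show that
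\[
L_S=\operatorname{span}\{\partial_i\Phi(c)\mid c_i\notin N_S\}.
\]
Let $c'$ list the $c_i$ outside $N_S$. Fixing the other variables of $\Phi$ gives an $S$-definable map $\Psi$ with $\Psi(c')=b$. The tuple $c'$ is an interior point of every $S$-definable set containing it. Hence $\Psi$ maps a neighborhood of $c'$ into an $S$-definable representative of $Y_S$, and so the span is included in $L_S$. For the same reason $\Psi$ has constant rank near $c'$. The image under $\Psi$ of a small rational box around $c'$ is then an $S$-definable set which contains $b$ and whose dimension is that of the span. So $\dim L_S$ is at most the dimension of the span.
\end{proof}

Let $\mc{H}=\{S\in\mc{P}\mid\dim_Sb=n-1\}$.

\begin{claim}\label{direction}
Some nonzero vector $v\in\R^n$ lies in $L_S$ for every $S\in\mc{H}$.
\end{claim}

\begin{proof}
For $S\in\mc{H}$, let $\nu_S$ be the unit normal to $L_S$ pointing into the side given by Lemma \ref{loci}(3). If the claim fails, then these normals span $\R^n$. Let $\Omega$ be the compact set of all limits of $(z-b)/|z-b|$ along sequences in $Z\setminus\{b\}$ converging to $b$. Each $u\in\Omega$ satisfies $\langle\nu_S,u\rangle\leq 0$ for all $S\in\mc{H}$, and at least one of these inequalities is strict. So $\langle\sum_{S\in\mc{H}}\nu_S,\cdot\rangle$ is negative on $\Omega$. By compactness, $\langle\nu,\cdot\rangle$ is negative on $\Omega$ for some rational vector $\nu$. It follows that, for some rational box $Q$, the point $b$ is the unique point of $Z\cap Q$ at which $\langle\nu,\cdot\rangle$ is greatest. But then $b\in N_\emptyset$, a contradiction.
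\end{proof}

Choose linear forms $\lambda_1,\dots,\lambda_{n-1}$ on $\R^n$ whose common kernel is $\R v$. For $j<n$, let
\[
\mc{D}_j=\{S\subseteq I\mid\lambda_1,\dots,\lambda_j\text{ are linearly independent on }L_S\}.
\]
These families are downward closed, and $\mc{D}_0=\up\emptyset$. We check that $\mc{D}_{j+1}$ is a reduction of $\mc{D}_j$. Let $S,T\in\mc{D}_j\setminus\mc{D}_{j+1}$, with $S\cup T\in\mc{D}_j$. On each of $L_S$ and $L_T$, the form $\lambda_{j+1}$ is a linear combination of $\lambda_1,\dots,\lambda_j$. Both relations hold on $L_{S\cup T}$, where $\lambda_1,\dots,\lambda_j$ are independent, so they have the same coefficients. By Claim \ref{tangent}, the common relation holds on $L_{S\cap T}$. Thus $S\cap T\notin\mc{D}_{j+1}$, as required.

Let $\mc{D}=\mc{D}_{n-1}$. Then $h(\mc{D})\leq n-1$ by Lemma \ref{reductions}(2). Clearly $\mc{G}\subseteq\mc{D}$, and membership in $\mc{D}$ depends only on $Y_S$. If $S\in\mc{P}$, then by Lemma \ref{loci}(3) and Claim \ref{direction}, either $\dim L_S\leq n-2$ or $L_S$ is a hyperplane containing $v$. In both cases $S\notin\mc{D}$. So $\mc{D}$ is as in Lemma \ref{criterion}.
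\end{proof}

Theorems \ref{upper}, \ref{lower}, and \ref{exact} together prove version 2 of the Main Theorem. By Lemma \ref{reduction}(1), they prove the version in the introduction as well.

\section{Conclusion}\label{conclusion}

For the subanalytic site, our two bounds still differ by one when both the manifold and the continuum are large.

\begin{question}
Suppose that $\dim M=n\geq 3$ and $2^{\aleph_0}\geq\aleph_n$. Must $\hd(\Msa)$ equal $2n$?
\end{question}

The only step of Case 2 of Theorem \ref{exact} which uses the countability of the language is Claim \ref{tangent}. That claim implies that if two of the hypersurfaces $Y_S$ are tangent at $b$, then they are equal. Claim \ref{pairs} is a substitute for this in the plane, and we do not have one in higher dimensions.

In Sections \ref{interpolation_section} and \ref{upper_section}, conditions (P) and (C) serve only to establish Lemma \ref{interpolation}. Hence $\hd(X_n)\leq 2n+1$ for every o-minimal expansion of the real field for which that lemma holds. The most familiar structure satisfying neither condition is the expansion of $\Ran$ by the exponential function.

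\begin{question}
Does Lemma \ref{interpolation} hold for $\R_{\mathrm{an},\exp}$?
\end{question}

Finally, Guillermou and Schapira \cite{GS} introduced a \emph{linear} subanalytic site, which has the same objects as $\Msa$ but fewer coverings. Our argument depends on the description of points as ultrafilters of definable sets, and so it does not apply directly to that site.

\begin{question}
Is it a theorem of $\mathsf{ZFC}$ that the sheaves of vector spaces on the linear subanalytic site have finite homological dimension?
\end{question}

\end{document}
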